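# Bethe Algebra and Jordan Structure of $gl(2,1)$ Invariant 36–Vertex Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transfer matrices of the periodic 36–vertex model with representations $[b_k,\frac12]$ on its $L$ sites are not diagonalizable when $\sum_k(\frac12-b_k)$ is one of $0,1,\dots,L$. Under an explicit irreducibility condition we determine the algebra which they generate and its action on all states, for these resonant chains as well as for the others. The algebra is the coordinate ring of a linear section of a determinantal variety. The indecomposable multiplets and the Jordan cells are fixed by the way in which the components of this variety intersect.

## 1 Introduction

The four dimensional representations $[b,\frac12]$ of $gl(2,1)$ give a family of integrable 36–vertex models whose Hamiltonian limit describes electrons with correlated hopping [1]. Following a conjecture of Maassarani [2], Pfannmüller and Frahm [3] found the eigenvalues of the transfer matrix with independent values of $b$ in the auxiliary space and at each site. They combined the nested Bethe ansatz with fusion at $b=\frac32$ and an analyticity argument. Ramos and Martins [4] treated the homogeneous model directly. The formula was later extended to higher rank [5] and factorized into Baxter operators [6], and Bethe vectors were shown to be eigenvectors of all fused transfer matrices [7]. These results attach an eigenvalue to a solution of the Bethe equations. They do not say whether all eigenvalues arise, or what the eigenspaces are.

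Such questions have been answered for chains of vector representations of $gl(N)$ [8] and $gl(m,n)$ [9], and for polynomial representations of $gl(1,1)$ [10]. In all these cases the space of states is completely reducible. For the 36–vertex model this fails when $\sum_k(\frac12-b_k)\in\{0,\dots,L\}$, and we call such chains *resonant*. Chains in which $[b,\frac12]$ alternates with its dual, the rational versions of those in [11], are always resonant. Already for $gl(1,1)$ the corresponding case lies outside the method of [10], and for the Gaudin model it is discussed by example in [12]. A similar interplay of Jordan cells and infinite Bethe roots occurs in the open XXZ chain at roots of unity [13].

In this paper we solve the periodic model including the resonant case. All transfer matrices are expressed through one operator valued polynomial $\mathbf F(v,w)$. Its values on two lines are prescribed, and its matrix of coefficients has rank at most two. We prove that these are *all* the relations among the transfer matrices. We then determine each generalized eigenspace, both as a representation of $gl(2,1)$ and as a module over the transfer matrices. For the model of [3] the only assumption is $b_j+b_k\neq\pm1$ for all $j,k$.

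Treating the parameters as variables and comparing free modules is the method of Mukhin, Tarasov and Varchenko [8]. The expression of fused transfer matrices as sums of products of $Q$-functions is also known [6, 14]. The new step is to regard all sectors as components of one determinantal scheme. These components meet at resonance, and their intersections describe the atypical states.

Section 2 introduces the model and its multiplets. In Section 3 we construct $\mathbf F$ by fusion, and in Section 4 we study the rank condition. Section 5 treats the highest weight states. Resonant chains are solved in Section 6, where the results are collected in a theorem.

## 2 $R$-matrices and multiplets for $[b,\frac12]$ representations

Let $E_{il}$ be the generators of $\mathfrak g=gl(2,1)$, with grading $[1]=[2]=0$, $[3]=1$. Tensor products and traces are graded. Modules are finite dimensional and semisimple over $\mathfrak g_0=gl(2)\oplus gl(1)$. We write $K(\lambda)$ for the Kac module with highest weight $\lambda=(\lambda_1,\lambda_2|\lambda_3)$ and $I(\lambda)$ for its irreducible quotient. We put

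$$\Omega=\sum(-1)^{[l]}E_{il}\otimes E_{li},\qquad C=\sum(-1)^{[l]}E_{il}E_{li}.$$

On $K(\lambda)$ the Casimir operator $C$ has the value

$$C(\lambda)=\lambda_1^2+(\lambda_2-1)^2-(\lambda_3+1)^2. \tag{2.1}$$

Site $k$ carries $V_k=[b_k,\frac12]=K(0,0|b_k-\frac12)$ and an inhomogeneity $\theta_k$. In [3] all $\theta_k$ vanish. We use the parameters

$$p_k=\theta_k+\tfrac{b_k}2-\tfrac14,\qquad r_k=\theta_k-\tfrac{b_k}2+\tfrac14,\qquad \sigma=\sum_k(r_k-p_k)=\sum_k(\tfrac12-b_k), \tag{2.2}$$

and the polynomials $\phi(u)=\prod_k(u+p_k)$ and $\psi(u)=\prod_k(u+r_k)$. The Lax operators on $\mathbb C^{2|1}\otimes V_k$ and the monodromy matrix are

$$\mathcal L_k(u)=u+p_k+\Omega,\qquad T(u)=\mathcal L_1(u)\cdots\mathcal L_L(u). \tag{2.3}$$

They satisfy the Yang–Baxter equation with the $R$-matrix $u+\Pi$, where $\Pi$ is the graded permutation. On the product $|0\rangle$ of highest weight vectors in $V=\bigotimes_kV_k$, the matrix $T$ is triangular with diagonal $(\phi,\phi,\psi)$. Throughout we assume

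$$r_j-p_k\notin\{0,1\}\quad\text{for all }j,k. \tag{2.4}$$

Equivalently, $\psi(u)$ is coprime to $\phi(u)$ and to $\phi(u+1)$. For $\theta_k=0$ this reads $b_j+b_k\ne\pm1$.

Let $S^j$ be the $j$-th graded symmetric power of $\mathbb C^{2|1}$. For generic $b_k$ and $j\ge1$, the product $S^j\otimes V_k$ is the sum of $K(j,0|b_k-\frac12)$ and $K(j-1,0|b_k+\frac12)$. Hence (2.1) gives, for all $b_k$,

$$\Omega\,(\Omega-r_k+p_k+j+1)=0\quad\text{on }S^j\otimes V_k. \tag{2.5}$$

**Irreducibility.** We first show that $V$ is irreducible under the entries of $T(u)$. By (2.5),

$$\mathcal L_k(u)^{-1}=\frac{u+r_k-2-\Omega}{(u+p_k)(u+r_k-2)}.$$

Let $l_k\in\{0,1,2\}$ be the amount by which $E_{33}$ lies below its maximum on $V_k$. The $33$ entry of $\mathcal L_k^{-1}$ is $(u+p_k-l_k)/((u+p_k)(u+r_k-2))$. The operator $(T^{-1})_{33}$ is triangular for the lexicographic order on $(l_1,\dots,l_L)$, and its diagonal entries are the products of these expressions.

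In any composition factor of $V$, take the subspace where $E_{33}$ is largest. It is annihilated by $T_{13}$ and $T_{23}$, so $(T^{-1})_{33}T_{33}=1$ on it. It contains a common eigenvector of the commuting operators $T_{33}(u)$. The eigenvalue is a polynomial, and it must have the form

$$\psi(u-2)\prod_k\frac{u+p_k}{u+p_k-l_k}.$$

Unless all $l_k$ vanish, the product has a pole at some $u=l_k-p_k$ with $l_k\in\{1,2\}$. Cancelling it requires $r_j-p_k=2-l_k$, which (2.4) excludes. So every composition factor contains a state with all $l_k=0$. There is only one such state in $V$, and $V$ is irreducible.

An irreducible module over the Yangian is determined by its highest weight [15]. Therefore $V$ depends, up to isomorphism, only on $\phi$ and $\psi$.

**The 36–vertex transfer matrix.** Add an auxiliary site $0$ with parameter $b$ and $\theta_0=-\mu$. Then $p_0=-v$ and $r_0=-w$, where

$$v=\mu-\tfrac b2+\tfrac14,\qquad w=\mu+\tfrac b2-\tfrac14. \tag{2.6}$$

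Whenever the pair of sites $0,k$ satisfies (2.4), the Yang–Baxter equation

$$\mathcal L_0(z)\mathcal L_k(z)\,R_{0k}=R_{0k}\,\mathcal L_k(z)\mathcal L_0(z) \tag{2.7}$$

has a unique solution fixing the product of the highest weight vectors. As the solution of a linear system it is rational in the parameters. This is the matrix $R^{bb_k}$ of [3], and the transfer matrix is

$$\tau^b(\mu)=\mathrm{str}_0\,R_{01}\cdots R_{0L}.$$

The *Bethe algebra* $\mathcal B\subset\mathrm{End}\,V$ is the unital algebra generated by the $\tau^b(\mu)$ for all $b$ and $\mu$.

**Multiplets.** We use the representation theory of $\mathfrak g$ as given in [16, 17]. Typical Kac modules are irreducible and projective. Since $V_1$ is typical, $V$ and its direct summands are projective. In particular they are free over the exterior algebra generated by $E_{13}$ and $E_{23}$. In such a module the number of highest weight vectors of weight $\lambda$ equals the multiplicity of $K(\lambda)$ in the character.

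For $V$ these are the multiplicities of $gl(2)$ in the product of $L-1$ exterior algebras of $\mathbb C^2$. We label them by pairs of integers $\mathbf d=\{d_1<d_2\}$ in $[0,L]$. The weights and multiplicities are

$$\lambda_{\mathbf d}=(-d_1,\,1-d_2\,|\,d_1+d_2-1-\sigma),$$

$$n_{\mathbf d}=\binom{L-1}{d_1}\binom{L-1}{d_2-1}-\binom{L-1}{d_1-1}\binom{L-1}{d_2}=\frac{d_2-d_1}{L}\binom L{d_1}\binom L{d_2}. \tag{2.8}$$

Counting states of spin $0$ and $\frac12$ along the third axis gives $\sum n_{\mathbf d}=\binom{2L-2}{L-1}+\binom{2L-2}{L}=\binom{2L-1}L$.

The weight $\lambda_{\mathbf d}$ is atypical exactly when $\sigma\in\mathbf d$. Let $\sigma=d$ be an integer. List $\mathbb Z\setminus\{d\}$ in increasing order as $(e_i)$, and put $\lambda_i=\lambda_{\{d,e_i\}}$. Then $K(\lambda_i)$ has the composition factors $I(\lambda_i)$ and $I(\lambda_{i+1})$, and $\dim I(\lambda_i)=|2(e_i-d)-1|$. The projective cover $P_i$ of $I(\lambda_i)$ is a non-split extension

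$$0\to K(\lambda_{i-1})\to P_i\to K(\lambda_i)\to0. \tag{2.9}$$

As a $\mathfrak g_0$-module, $K(\lambda_{\mathbf d})$ has the highest weights obtained by adding $(0,0)$, $(1,0)$, $(0,1)$ and $(1,1)$ to $(d_1,d_2)$, omitting a pair with equal entries. So among the $K(\lambda_l)$, the $\mathfrak g_0$-highest weight $\lambda_i$ occurs once for $l=i-1$, once for $l=i$, and for no other $l$.

We need one more property of $P_i$. Let $N$ be the nilpotent part of $C/2$, and let $h\in P_i$ be a $\mathfrak g_0$-highest vector of weight $\lambda_i$ which lifts the generator of $K(\lambda_i)$. Then

$$Nh=(E_{31}E_{13}+E_{32}E_{23})h\ne0. \tag{2.10}$$

Indeed, $E_{13}h$ and $E_{23}h$ lie in $K(\lambda_{i-1})$, and they are not both zero because (2.9) does not split. If $e_i=e_{i-1}+1$ they lie in the top $\mathfrak g_0$-multiplet, and (2.10) follows from the Poincaré–Birkhoff–Witt theorem. Otherwise $e_{i-1}=d-1$ and $e_i=d+1$. Then $h$ and the generator $h'$ of $K(\lambda_{i-1})$ are singlets, so $E_{13}h=\kappa E_{32}h'$ and $E_{23}h=-\kappa E_{31}h'$ with $\kappa\ne0$. This gives $Nh=2\kappa E_{31}E_{32}h'\neq0$.

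## 3 Fusion

The fused transfer matrices are

$$t_j(u)=\mathrm{str}_{S^j}\,T_1(u)\,T_2(u+1)\cdots T_j(u+j-1),$$

with $t_0=1$ and $t_j=0$ for $j<0$. They commute with each other and with $\mathfrak g$. We use the Cherednik–Bazhanov–Reshetikhin formula [18], whose graded version is proved in [19]. It states that the transfer matrix fused according to a skew Young diagram $\nu/\rho$ is

$$\det\big(t_{w_a-v_c}(v_c+1)\big)_{a,c},\qquad w_a=u+\nu_a-a,\quad v_c=u+\rho_c-c. \tag{3.1}$$

It vanishes if the diagram contains a rectangle with three rows and two columns. The opposite sign convention for $u$ rotates the diagram by $180^\circ$, which does not affect what follows.

We first fuse at a single site, omitting the index $k$. Put $\kappa=r-p-2$, so that $\Omega_1^2=\kappa\Omega_1$. The operator $\Omega_1(1+\Omega_2)$ is a fused Lax operator at $u=-p$, so it preserves $S^2\otimes V_k$. A vector in its image is symmetric and satisfies $\Omega_1=\kappa$, hence $\Omega_1+\Omega_2=2\kappa$. By (2.5) the eigenvalues of $\Omega_1+\Omega_2$ are $0$ and $\kappa-1$. So the operator vanishes on $S^2\otimes V_k$ for generic $\kappa$, and then for all $\kappa$.

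It follows that the product of $j$ Lax operators vanishes on $S^j\otimes V_k$ at $u=-p,\dots,-p-j+2$. Comparing the two leading coefficients in $u$ we get

$$\prod_{i=0}^{j-1}(u+p+i+\Omega_{i+1})=(u+p+j-1+\Omega)\prod_{i=0}^{j-2}(u+p+i).$$

Let $\gamma(z)=\prod_k\Gamma(z+p_k)$. For integers $w-v\ge0$ we therefore have

$$t_{w-v}(v+1)=\frac{\gamma(w)}{\gamma(v+1)}\,\mathbf F(v,w),\qquad \mathbf F(v,w)=\mathrm{str}_{S^{w-v}}\prod_{k=1}^L(w+p_k+\Omega_k), \tag{3.2}$$

where $\Omega_k$ acts on $S^{w-v}\otimes V_k$.

Next we continue $\mathbf F$ in $j=w-v$. For an even supermatrix $g$ one has $\sum_jx^j\,\mathrm{str}_{S^j}g^{\otimes j}=\mathrm{Ber}(1-xg)^{-1}$. The superdimension of $\mathbb C^{2|1}$ is one, so for nilpotent $Y$ this gives

$$\mathrm{str}_{S^j}(1+Y)^{\otimes j}=\sum_n\binom jn\,\mathrm{str}_{S^n}Y^{\otimes n}. \tag{3.3}$$

Take $1+Y=\prod_{a=1}^n(1+\eta_aE_{i_al_a})$, where $\eta_a^2=0$ and $\eta_a$ has the parity of its generator. The coefficient of $\eta_1\cdots\eta_n$ shows that the supertrace over $S^j$ of a product of $n$ generators is a polynomial in $j$ of degree at most $n$. At $j=-1$ the right hand side of (3.3) is $\mathrm{Ber}(1+Y)^{-1}$. There each generator is replaced by minus its supertrace, and $\Omega_k$ becomes $r_k-p_k$.

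Thus $\mathbf F$ extends to a polynomial of total degree at most $L$. Setting $j=0$ and $j=-1$ gives

$$\mathbf F(w,w)=\phi(w),\qquad \mathbf F(w+1,w)=\psi(w). \tag{3.4}$$

Now insert (3.2) in (3.1) for diagrams with three long overlapping rows. The factors $\gamma$ can be taken out of the rows and columns. So $\det(\mathbf F(v_c,w_a))_{a,c=1}^3$ vanishes on a Zariski dense set, and hence identically. Comparing coefficients we find that

$$\text{all }3\times3\text{ minors of the coefficient matrix of }\mathbf F\text{ vanish.} \tag{3.5}$$

To recover $\tau^b$, take the diagram $(j,j)$ and put $v=u-2$, $w=u+j-2$. The auxiliary spaces have spectral parameters $u+c$, where $c$ runs over the contents of the rectangle. The numbers $z-u-c$ coincide as a multiset with the numbers $z-w+c$. Fusing the operators $z-u-c+\Pi$ therefore gives, up to a scalar, the Lax operator $z-w+\Omega$ for the highest weight $(j,j|0)$ [18, 19]. This is $\mathcal L_0(z)$ for $b=j+\frac12$.

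Consequently the fused operator at site $k$ solves (2.7). It multiplies the product of highest weight vectors by $\prod_c(u+c+p_k)$. Over all sites these factors give $\gamma(w+1)\gamma(w+2)/(\gamma(v+1)\gamma(v+2))$. Dividing (3.1) by this we obtain

$$\tau^b(\mu)=\frac{\Delta(v,w)}{\phi(w)\phi(w+1)},\qquad \Delta(v,w)=\mathbf F(v,w)\mathbf F(v+1,w+1)-\mathbf F(v+1,w)\mathbf F(v,w+1). \tag{3.6}$$

Both sides are rational in $b$ and $\mu$, and they agree for all $b=j+\frac12$. So (3.6) is an operator identity for all $b$.

Finally let $f_e$ be the coefficient of $v^ew^{L-e}$ in $\mathbf F$. The leading terms of (3.4) give

$$\sum_ef_e=1,\qquad \sum_ee\,f_e=\sigma. \tag{3.7}$$

The operator $\mathbf c=\sum_ee(e-1)f_e$ is the coefficient of $w^{L-2}$ in $t_1(w)-2\phi(w)+\psi(w)$. By (2.3) it equals $C/2$ plus a scalar, and it annihilates $|0\rangle$. From (2.1) we get

$$\mathbf c=\sigma(d_1+d_2-1)-d_1d_2\quad\text{on }K(\lambda_{\mathbf d}). \tag{3.8}$$

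## 4 The Bethe equations as a rank condition

Consider scalar polynomials $F(v,w)$ of total degree at most $L$ with $\sum f_e=1$. Let $M$ be the scheme defined in this affine space by the $3\times3$ minors of the coefficient matrix. The map

$$\pi:F\mapsto\big(F(w,w),\,F(w+1,w)\big)$$

sends $M$ to the space $\mathbb A^{2L}$ of pairs of monic polynomials of degree $L$. Let $X$ be the scheme-theoretic fibre over $(\phi,\psi)$. By (3.4) and (3.5), the coordinate ring $\mathcal O(X)$ acts on $V$.

Every point of $X$ has rank exactly two. For if $F=Q(v)\tilde Q(w)$, then $\tilde Q$ divides $\phi$ and $\psi$, while $Q(w+1)$ divides $\phi(w+1)$ and $\psi(w)$. By (2.4) both would be constant, which is impossible.

**Bethe roots.** Write $F=Q_1(v)\tilde Q_1(w)+Q_2(v)\tilde Q_2(w)$, and let a superscript $+$ denote a shift of the argument by one. Put

$$q=Q_1Q_2^+-Q_1^+Q_2,\qquad \tilde q=\tilde Q_1\tilde Q_2^+-\tilde Q_1^+\tilde Q_2,\qquad y=Q_1Q_2^{++}-Q_1^{++}Q_2.$$

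Since $Q_1$ and $Q_2$ are independent, $q\neq0$. The equations (3.4) become

$$q\tilde Q_1=\phi Q_2^+-\psi Q_2,\qquad q\tilde Q_2=\psi Q_1-\phi Q_1^+. \tag{4.1}$$

So the points of $X$ are the two dimensional spaces of polynomials for which $q$ divides $\phi Q^+-\psi Q$ for every $Q$ in the space. The bound on the total degree follows from (4.1). Direct multiplication gives

$$\Delta=q(v)\tilde q(w),\qquad qq^+\tilde q=\phi\phi^+q^+-\psi\phi^+y+\psi\psi^+q,\qquad qQ_a^{++}-yQ_a^++q^+Q_a=0. \tag{4.2}$$

Eliminating $\tilde q$ and $y$, the value of (3.6) at $F$ is

$$\Lambda=q(v)\left\{\frac1q-\frac\psi\phi\left(\frac{Q_1}{qQ_1^+}+\frac{Q_1^{++}}{q^+Q_1^+}\right)+\frac{\psi\psi^+}{\phi\phi^+q^+}\right\}(w). \tag{4.3}$$

Choose $\deg Q_1<\deg Q_2$. Then (4.3) is the formula of Pfannmüller and Frahm. Their first level and nested Bethe roots, in the variables of Section 5 of [3], are the zeros of $q(z+1)$ and of $Q_1(z+1)$.

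The coefficients of $\Delta$ generate $\mathcal O(X)$. To see this, it suffices to show that $\Delta$ determines any point of $X$ with values in $\mathbb C[\eta]/(\eta^2)$. Such a point has a decomposition as above, because one of its $2\times2$ minors is invertible. The first identity in (4.2) fixes $q$ and $\tilde q$ after rescaling $Q_1$, and the second then fixes $y$. The third fixes the span of $Q_1$ and $Q_2$: modulo $\eta$ a second order difference equation has at most two independent polynomial solutions, and the same applies to the coefficient of $\eta$. Finally (4.1) fixes $\tilde Q_1$ and $\tilde Q_2$. Thus

$$\mathcal B\ \text{is the image of}\ \mathcal O(X)\ \text{in}\ \mathrm{End}\,V. \tag{4.4}$$

**Components and their degrees.** By (4.1), a polynomial of rank at most two which vanishes on both lines $v=w$ and $v=w+1$ is zero. So $\pi$ is the affine part of a linear projection whose centre misses the projective closure of $M$. Hence $\pi$ is finite.

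Let $M_{\mathbf d}\subset M$ be the reduced variety of all

$$F=Q_1\tilde Q_1+Q_2\tilde Q_2,\qquad \deg Q_a\le d_a,\quad\deg\tilde Q_a\le L-d_a. \tag{4.5}$$

Choosing $Q_1$ and $Q_2$ of distinct degrees shows that these varieties cover $M$. On $M_{\mathbf d}$ we have $f_e=0$ for $e\notin\mathbf d$.

Consider the variety of flags $\ell\subset E$, with $\ell$ a line in $\mathbb C[v]_{\le d_1}$ and $E$ a plane in $\mathbb C[v]_{\le d_2}$. It is a $\mathbb P^{d_2-1}$-bundle over $\mathbb P^{d_1}$. It carries the vector bundle

$$\mathcal E=\ell\otimes\mathbb C[w]_{\le L-d_1}+E\otimes\mathbb C[w]_{\le L-d_2}.$$

A generic $F$ in (4.5) determines its flag, so $\mathbb P(\mathcal E)$ maps birationally onto the projective closure of $M_{\mathbf d}$. Thus $M_{\mathbf d}$ is closed and irreducible of dimension $2L$, and its degree is the top Segre class of $\mathcal E$ [20].

Put $h_1=-c_1(\ell)$ and $h_2=-c_1(E/\ell)$. The integral of a class $g(h_1,h_2)$ over the flags is the coefficient of $h_1^{d_1}h_2^{d_2}$ in $(h_2-h_1)g$. Therefore

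$$\deg(\pi|_{M_{\mathbf d}})=[h_1^{d_1}h_2^{d_2}]\,\frac{h_2-h_1}{(1-h_1)^{L-d_1+1}(1-h_2)^{L-d_2+1}}=\frac{d_2-d_1}L\binom L{d_1}\binom L{d_2}=n_{\mathbf d}. \tag{4.6}$$

**Local structure.** Fix a point $F$ of $X$ and choose $d$ with $f_d\neq0$. Gaussian elimination with this pivot gives

$$F=Q(v)\tilde Q(w)+G(v,w). \tag{4.7}$$

Here $Q$ is monic of degree $d$, and $\tilde Q$ has degree $L-d$. The remainder $G$ has total degree at most $L$ and contains no terms with $v^d$ or $w^{L-d}$. These data are coordinates near $F$, and the equations of $M$ say that the $2\times2$ minors of $G$ vanish.

At our point $G$ has rank one. Let its degrees in $v$ and $w$ be $e_0$ and $L-e_s$, where $e_0<\dots<e_s$ are consecutive elements of $\mathbb Z\setminus\{d\}$ and $s\ge0$. Eliminating once more, we can write near $F$

$$G=\Big(\sum_{e\ne d}\alpha_{(e)}v^e\Big)\Big(\sum_{e\neq d}\beta_{(e)}w^{L-e}\Big),$$

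with $\alpha_{(e_0)}=1$ and $\beta_{(e_s)}$ invertible. The only remaining equations express the bound on the total degree: $\alpha_{(e)}\beta_{(e')}=0$ for $e>e'$. They force $\alpha_{(e)}=0$ for $e>e_s$ and $\beta_{(e)}=0$ for $e<e_0$.

Write $\alpha_i=\alpha_{(e_i)}$ and $\beta_i=\beta_{(e_i)}$. The completed local ring of $M$ at $F$ is then

$$A=\mathbb C[[\,\text{free coordinates},\ \alpha_1,\dots,\alpha_s,\ \beta_0,\dots,\beta_{s-1}]]\big/(\alpha_i\beta_l:\ i>l). \tag{4.8}$$

In it $f_{e_i}=\alpha_i\beta_i$, and $f_e=0$ for all other $e\neq d$. The ring $A$ is reduced, with the smooth components

$$Z_i=\{\alpha_l=0\text{ for }l>i,\ \ \beta_l=0\text{ for }l<i\},\qquad 0\le i\le s.$$

Each has dimension $2L$, and on $Z_i$ only $f_d$ and $f_{e_i}$ are nonzero. So $Z_i$ is the germ of $M_{\{d,e_i\}}$, and $F$ lies on no other $M_{\mathbf d}$. By (3.7),

$$\sigma-d=(e_i-d)\,\alpha_i\beta_i\quad\text{on }Z_i. \tag{4.9}$$

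There are now two cases.

- If $s=0$, both $f_d$ and $f_{e_0}$ are nonzero at $F$. By (3.7), $\sigma\notin\{d,e_0\}$, so the sector is typical.
- If $s\ge1$, all $\alpha_i\beta_i$ vanish at $F$. Then $\sigma=d$, and all sectors through $F$ are atypical.

## 5 Highest weight states

We begin with irrational $\sigma$. Then $V$ is a direct sum of typical Kac modules. Let $W_{\mathbf d}$ be the space of highest weight vectors of weight $\lambda_{\mathbf d}$.

For distinct $e,e',e''$, the minor with these rows and with columns $L-e,L-e',L-e''$ is triangular. Hence $f_ef_{e'}f_{e''}=0$. A joint eigenvalue of $\mathbf F$ therefore has at most two nonzero coefficients $f_e,f_{e'}$, and exactly two by (3.7). Its value of $\mathbf c$ is $\sigma(e+e'-1)-ee'$. On $W_{\mathbf d}$, comparison with (3.8) gives $\{e,e'\}=\mathbf d$.

So $f_{d_1}$ and $f_{d_2}$ are invertible operators on $W_{\mathbf d}$. The elimination (4.7) is valid over any commutative ring, and with these two pivots it brings $\mathbf F$ to the form (4.5). Hence the ideal of $M_{\mathbf d}$ annihilates $W_{\mathbf d}$. The argument is algebraic, so it also holds when the parameters are indeterminates.

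To reach arbitrary parameters we deform $V$ over the space of pairs $(\phi,\psi)$. By irreducibility there are monomials $x_a$ in the coefficients of $T$ such that the weight vectors $x_a|0\rangle$ form a basis of $V$. In this basis the entries of $T$ and $\mathbf F$ are rational functions of the $p_k$ and $r_k$.

By Section 2 these functions are invariant under separate permutations of the $p_k$ and of the $r_k$. They are also regular at every permutation of the given parameters. So they belong to the local ring of $\mathbb A^{2L}$ at $(\phi,\psi)$. Let $D$ be the completion of this ring and $\mathfrak m$ its maximal ideal. We obtain a free $D$-module $\mathcal V$ with commuting actions of $\mathfrak g$ and $\mathcal O(M)$, and $\mathcal V/\mathfrak m\mathcal V=V$.

Over the field $\mathbb C(\phi,\psi)$ of rational functions on $\mathbb A^{2L}$, the space $W_{\mathbf d}$ has dimension $n_{\mathbf d}$. It is also a vector space over the function field of $M_{\mathbf d}$, which by (4.6) has degree $n_{\mathbf d}$. So it has *rank one* over $M_{\mathbf d}$, and this persists after extending scalars to the fraction field of $D$.

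Since $\pi$ is finite and $D$ is complete, $\mathcal V$ is the direct sum of modules $\mathcal V_F$ over the rings (4.8), one for each $F\in X$. The reduction $V_F=\mathcal V_F/\mathfrak m\mathcal V_F$ is the generalized eigenspace with eigenvalue $F$.

Let $\mathcal W_i\subset\mathcal V_F$ consist of the highest weight vectors in the sector $\{d,e_i\}$. By Section 2 their number is determined by the character, so it is the same at the closed and at the generic point of $D$. Hence $\mathcal W_i$ is a direct summand over $D$, and its reduction $W_i$ is the corresponding space in $V_F$. No other sectors occur in $V_F$.

The module $\mathcal W_i$ is free over $D$, so it has depth $2L$. It is a finite module of rank one over $\mathcal O(Z_i)$, a regular local ring of dimension $2L$. By the Auslander–Buchsbaum formula it is free:

$$\mathcal W_i\cong\mathcal O(Z_i),\qquad W_i\cong\mathcal O(Z_i)/\mathfrak m\,\mathcal O(Z_i). \tag{5.1}$$

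The last algebra is a zero dimensional complete intersection, so its socle is one dimensional. Thus $W_i$ contains exactly one eigenvector up to normalization.

For $s=0$ this finishes the analysis. The sector is typical, so $V_F=K(\lambda_{\mathbf d})\otimes W_0$, and $A/\mathfrak mA$ acts on $W_0$ by its regular representation.

## 6 Resonant chains

Now let $s\ge1$, so that $\sigma=d$. We use the notation $\lambda_i$, $P_i$ of Section 2.

**Multiplicities.** Put $n_i=\dim W_i$, and define the intersection multiplicities

$$m_i=\dim\big(\mathcal O(Z_{i-1}\cap Z_i)/\mathfrak m\big)\ge1\quad(1\le i\le s),\qquad m_0=m_{s+1}=0.$$

On $Z_i$ the equation $\alpha_i=0$ defines $Z_{i-1}\cap Z_i$, and $\beta_i=0$ defines $Z_i\cap Z_{i+1}$. At the two ends, $\alpha_0$ and $\beta_s$ are invertible.

Complete $\sigma-d$ to a system of coordinates of $D$, and divide $\mathcal O(Z_i)$ by the other $2L-1$ coordinates. In the resulting one dimensional ring the element (4.9) is not a zero divisor. The colengths of its two factors therefore add, and

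$$n_i=m_i+m_{i+1},\qquad \dim\beta_iW_i=n_i-m_{i+1}=m_i. \tag{6.1}$$

The module $V_F$ is projective and contains $K(\lambda_i)$ with multiplicity $n_i$. By (2.9), the multiplicities of the projective covers obey the same recursion as the $m_i$. Hence

$$V_F\cong\bigoplus_{i=1}^sP_i^{\oplus m_i}. \tag{6.2}$$

**Generalized eigenvectors.** The highest weight vectors do not detect the whole Bethe algebra, since $N$ annihilates them. We therefore consider the module $\mathcal H_i\subset\mathcal V_F$ of all $\mathfrak g_0$-highest vectors of weight $\lambda_i$, and its reduction $H_i$.

For $i=0,\dots,s+1$ the module $\mathcal H_i$ is free over $D$ and contains $\mathcal W_i$ as a $D$-direct summand. Here $\mathcal W_{s+1}=0$. At the generic point, the quotient $\mathcal H_i/\mathcal W_i$ comes from the Kac modules in the sector $\{d,e_{i-1}\}$. The argument for (5.1) therefore gives

$$0\to\mathcal O(Z_i)\to\mathcal H_i\to\mathcal O(Z_{i-1})\to0,$$

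where $Z_{-1}$ and $Z_{s+1}$ are empty. We claim that

$$\mathcal H_i\cong\mathcal O(Z_{i-1}\cup Z_i), \tag{6.3}$$

the union being reduced. This is clear for $i=0$ and $i=s+1$. For the other $i$ it suffices to show that $\mathcal H_i$ is cyclic, since it is torsion free over $D$ and has rank one on both components.

Let $g$ generate $\mathcal W_i$, and let $h\in\mathcal H_i$ lift a generator of the quotient. Since $\alpha_i$ vanishes on $Z_{i-1}$, we have $\alpha_ih=\xi g$ for some $\xi\in A$. If $\xi$ is invertible, then $h$ generates $\mathcal H_i$.

Suppose instead that $\xi$ lies in the maximal ideal $\mathfrak n$ of $A$. Then $\alpha_iH_i\subset\mathfrak nW_i$. On $H_i$, equations (3.7) and (3.8) give

$$N=\mathbf c-d(d-1)=\sum_e(e-d)(e-e_{i-1})f_e=(e_i-d)(e_i-e_{i-1})\,\alpha_i\beta_i.$$

So $NH_i\subset\mathfrak n\,\beta_iW_i$. By (6.1) and Nakayama's lemma this space has dimension less than $m_i$. But (2.10) and (6.2) show that $N$ has rank at least $m_i$ on $H_i$. This contradiction proves (6.3).

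**Absence of further relations.** Consider the sequence

$$0\to A\to\bigoplus_{i=1}^s\mathcal O(Z_{i-1}\cup Z_i)\to\bigoplus_{i=1}^{s-1}\mathcal O(Z_i)\to0, \tag{6.4}$$

in which the last map takes differences of restrictions. Exactness can be checked on monomials in the $\alpha$'s and $\beta$'s. A nonzero monomial of (4.8) survives on an interval of consecutive components. Its coefficients in the middle term are mapped to their successive differences, so this map is onto and its kernel is the diagonal.

The last term of (6.4) is free over $D$, so the sequence remains exact modulo $\mathfrak m$. By (6.3), $A/\mathfrak mA$ therefore acts faithfully on $\bigoplus H_i$. Its dimension is $\sum_in_i=2\sum_im_i$.

It remains to assemble $V_F$ from the $H_i$. For an irreducible $\mathfrak g_0$-module $U$, the induced module is projective, and it contains $P_i$ as often as $I(\lambda_i)$ contains $U$. The $\mathfrak g_0$-highest weight $\lambda_i$ occurs in $I(\lambda_l)$ only for $l=i$. Frobenius reciprocity thus gives $H_i=\mathrm{Hom}_{\mathfrak g}(P_i,V_F)$. It also shows that, as a module over $\mathcal B$, the space $V_F$ consists of $\dim I(\lambda_i)$ copies of each $H_i$.

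Together with (4.4) and Section 5 this proves the following result. We write $\mathcal O_F$ for the local ring at $F$.

> **Theorem.** Assume (2.4).
>
> 1. The Bethe algebra is $\mathcal B\cong\mathcal O(X)$, and it has dimension $\binom{2L-1}{L}$. The joint eigenvalues of the $\tau^b(\mu)$ correspond bijectively to the solutions of (4.1), that is, to the points of $X$, and are given by (4.3).
>
> 2. The highest weight vectors of weight $\lambda_{\mathbf d}$ form the regular representation of $\mathcal O(X\cap M_{\mathbf d})$. Each point of $X\cap M_{\mathbf d}$ gives exactly one eigenvector among them, up to normalization.
>
> 3. If $F$ lies on a single component $M_{\mathbf d}$, then $\lambda_{\mathbf d}$ is typical and $V_F\cong K(\lambda_{\mathbf d})\otimes\mathcal O_F(X)$.
>
> 4. Otherwise $\sigma=d$ is an integer, and $F$ lies on a chain of components $M_i=M_{\{d,e_i\}}$, $0\le i\le s$, with $s\geq1$. As a representation of $gl(2,1)$,
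> $$V_F\cong\bigoplus_{i=1}^sP_i^{\oplus m_i},\qquad m_i=\dim\mathcal O_F(X\cap M_{i-1}\cap M_i)\ge1.$$
> As a module over $\mathcal B$, with $M_{-1}=M_{s+1}=\emptyset$,
> $$V_F\cong\bigoplus_{i=0}^{s+1}\mathcal O_F\big(X\cap(M_{i-1}\cup M_i)\big)^{\oplus|2(e_i-d)-1|}.$$

The Jordan form of $\tau^b(\mu)$ is therefore that of multiplication by the function (3.6) in these algebras. In case 4 we have $\dim\mathcal O_F(X)\ge2$. So *every* atypical level carries Jordan cells for generic $b$ and $\mu$.

By (4.7), the polynomials $Q_1$ and $Q_2$ of such a level have the degrees $d$ and $e_0$. Its Bethe roots thus belong to the first of the $s+1$ sectors only. The eigenvectors in the other $s$ sectors have the same eigenvalue but no solution with finite roots of their own.

**Generic resonance.** Let $L\ge2$ and $\sigma=d\in\{0,\dots,L\}$. By (2.8) and (2.9), the total number of atypical projective summands of $V$ is

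$$J=\frac1{2L}\binom Ld\sum_{e=0}^L|e-d|\binom Le. \tag{6.5}$$

We apply (4.8) and (4.9) over the part of the hyperplane $\sigma=d$ where (2.4) holds. There the typical components, and the pairwise intersections of the atypical ones, are smooth of dimension $2L-1$. Triple intersections have smaller dimension. Since $\pi$ is finite, generic smoothness gives the following on a dense open subset of the hyperplane:

- Each typical level is a single irreducible multiplet.
- Each atypical level is a single projective cover $P_1$, with $\mathcal O_F(X)=\mathbb C[N]/(N^2)$. For generic $b$ and $\mu$ it has exactly $|2(e_1-d)-1|$ Jordan cells of size two and no larger ones.
- The Bethe equations (4.1) have exactly $\binom{2L-1}L-J$ solutions.

**Examples.** For $L=2$ the conditions (3.4) give

$$\mathbf F=\phi(w)+(v-w)\big(\psi(w)-\phi(w)\big)+\tfrac{\mathbf c}2(v-w)(v-w-1).$$

The only minor is $f_0f_1f_2$, up to sign, so

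$$\mathcal B=\mathbb C[\mathbf c]\big/\big(\mathbf c\,(\mathbf c-\sigma)(\mathbf c-2\sigma+2)\big).$$

A double root appears precisely at $\sigma=0,1,2$.

The alternating chain has $b_k=(-1)^kb'$, $\theta_k=0$ and even $L$. It satisfies (2.4) for every $b'\ne\pm\frac12$, and $\sigma=L/2$. The theorem applies to it, with $J=\frac14\binom L{L/2}^2$.

Arbitrarily long chains of components also occur. Let $L\geq2$ and $\psi(w)=\phi(w+1)-\kappa$ with generic $\kappa$, so that $\sigma=L$. For an atypical point, (4.7) reads $F=Q(v)+Q'(v)\tilde Q'(w)$. Then (3.4) gives $Q'^+(\tilde Q'^+-\tilde Q')=\kappa$, whose only solution is $F=\phi(v)+\kappa(w-v)$. This single eigenvalue has $s=L-1$ and $m_i=\binom{L-2}{i-1}$. Its generalized eigenspace contains all $2^{L-2}$ atypical projective summands of the chain.

## 7 Discussion

We have shown that the eigenvalue formula of [3] gives the entire spectrum of the periodic 36–vertex model, once the Bethe equations are written in the form (4.1). The scheme defined by the rank condition also gives the multiplicities, the indecomposable multiplets and the Jordan cells. The dimension of the Bethe algebra does not change at resonance. Instead, solutions from neighbouring sectors merge, and the extension of Kac modules in (2.9) is matched by the crossing (6.3) of two components.

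Condition (2.4) is needed for our description of the modules, but not for the set of eigenvalues of $\mathbf F$. The identities (3.4) and (3.5) hold for all parameters. Conversely, each $M_{\mathbf d}$ is irreducible, so each of its points is a limit of points satisfying (2.4), and a limit of joint eigenvalues is a joint eigenvalue. Hence the joint eigenvalues of $\mathbf F$ are the points of $X$ for arbitrary $p_k$ and $r_k$.

We have not determined the module structure when (2.4) fails. This case includes, as subquotients, the chains of three dimensional representations and their duals. Nor have we decided whether the homogeneous alternating chain is generic in the sense of Section 6. The theorem reduces that question to the computation of the numbers $m_i$. For $gl(m,1)$ one expects polynomials of rank $m$ with prescribed values on $m$ lines, but the smoothness used in Section 5 would need a separate proof.
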